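\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}

\newcommand{\complete}{\textsc{Complete}}
\newcommand{\move}{\textsc{Move}}
\newcommand{\neig}{\textsc{Neighbours}}
\newcommand{\entries}{\textsc{Entries}}
\newcommand{\add}{\textsc{Add}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmq}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.\ }}{\hfill $\Diamond$\vspace{1em}}

\title{Polynomial delay algorithm for minimal cluster deletions\\ and minimal multicuts of dense graphs}
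\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\DontPrintSemicolon

\begin{abstract}
We consider the problem of listing the partitions of a graph into cliques no two of which can be merged. These are the minimal cluster deletions of the graph, the complete colourings of its complement, and the minimal multicuts of a complete graph with suitable terminal pairs. Khachiyan \emph{et al.} (\textsc{Algorithmica} 2008) proved that minimal multicuts can be listed in incremental polynomial time, and the algorithm of Kurita and Kobayashi (\textsc{Mfcs} 2020) has a total running time quadratic in the number of solutions. We obtain polynomial delay for minimal cluster deletions. More generally, for fixed $s$ and arbitrary terminal pairs, we list with polynomial delay the minimal edge multicuts of every graph in which each connected set of $s$ vertices is dominating. This also covers minimal bicluster deletions.

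Polynomial delay is usually achieved by deriving each new solution from one earlier solution. Our algorithm also builds solutions from \emph{two} earlier ones, by an operation that we call a \emph{join}, and it finds the pairs that can be joined without testing the others. The same method lists with polynomial delay the spanning clique minors of an arbitrary connected graph. Both algorithms use exponential space.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{cluster graph} is a disjoint union of cliques, or equivalently a graph with no induced $P_3$. Deleting edges from a graph until it becomes a cluster graph is one of the basic ways to turn a similarity relation into a classification. Deleting as few edges as possible is NP-hard~\cite{SST04}.

The inclusion-wise minimal deletions correspond to the partitions of the graph into cliques such that the union of two parts is never a clique. In the complement graph, they are the proper colourings in which any two colour classes are joined by an edge. These \emph{complete colourings} go back to Harary, Hedetniemi \& Prins~\cite{HHP67}. One of them is found greedily, whereas maximising the number of colours is NP-hard~\cite{YG80}. The problem of listing all of them was considered, under the name of maximal clique-partitions, by Marin \emph{et al.}~\cite{MKPR23}, whose algorithm starts from the list of all maximal cliques.

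The problem is a case of a classical one. Given a graph $G$ and a set of pairs of vertices, a \emph{multicut}, or \emph{cut conjunction}, is a set of edges whose removal separates every pair. When $G$ is complete and the pairs are the non-edges of another graph, the minimal multicuts correspond to the minimal cluster deletions of that graph.

\bigskip
There may be exponentially many solutions, so the running time is measured against the output, following Johnson \emph{et al.}~\cite{JYP88}. An algorithm runs in \emph{incremental polynomial time} if it finds each new solution in time polynomial in the input size and in the number of solutions already found. It has \emph{polynomial delay} if the time before the first output, between two outputs and after the last one is polynomial in the input size alone. The total time is then linear in the number of solutions.

Khachiyan \emph{et al.}~\cite{KBBEGM08} list minimal multicuts in incremental polynomial time. Kurita \& Kobayashi~\cite{KK20} extended this to node multicuts. Their algorithm spends time $k\cdot n^{O(1)}$ to find a new solution once $k$ are known, so its total time is quadratic in the number of solutions. They also obtained polynomial delay for multiway cuts, that is, when the pairs are all the pairs of some vertex set.

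Polynomial delay is known for the maximal \emph{induced} cluster subgraphs~\cite{Cao20}, and for the minimal deletions into chordal graphs~\cite{CU19}, split graphs and threshold graphs~\cite{BLLMP24}. A preliminary version of~\cite{BLLMP24} announced it for minimal cluster deletions as well, by the \emph{Proximity Search} method of Conte \& Uno~\cite{CU19}. That statement was removed from the final version, and we know of no published proof. Remark~\ref{rmq:local} shows that the natural local moves do not suffice for this problem.

We prove the statement in a more general form. Call a graph \emph{$s$-dense} if every connected set of $s$ vertices is dominating. Complete graphs are $1$-dense, complete multipartite graphs are $2$-dense, and $n$-vertex graphs of minimum degree at least $n-s$ are $s$-dense.

\begin{theorem}\label{thm:main}
For any set of terminal pairs, the minimal edge multicuts of an $s$-dense graph on $n$ vertices can be enumerated with delay $n^{s+O(1)}$.
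\end{theorem}

A \emph{bicluster deletion} of a bipartite graph is a set of edges whose removal leaves every component complete bipartite or a single vertex.

\begin{corollary}\label{cor:cluster}
The minimal cluster deletions and the complete colourings of any graph, and the minimal bicluster deletions of any bipartite graph, can be enumerated with polynomial delay.
\end{corollary}

The costly step in~\cite{KBBEGM08,KK20} is to cut one part of a known solution in two. There are exponentially many ways to do so, and many of them may lead back to known solutions. We never search for such a cut. Instead, we show that whenever local moves are stuck, a missing solution needs \emph{two} cuts in disjoint parts, and that each of these cuts already occurs in a known solution. We then combine those two solutions. This is reminiscent of candidate generation in the Apriori algorithm~\cite{AS94}. The difference is that here every candidate is a solution.

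Our algorithm is deterministic and stores all the solutions. We do not settle the delay of minimal multicuts in arbitrary graphs.

\bigskip
Section~\ref{sec:preliminary} translates multicuts into partitions. Section~\ref{sec:reach} defines local moves and joins, and proves that together they produce every solution. Section~\ref{sec:delay} shows how to carry them out with polynomial delay. Section~\ref{sec:general} states the method in general terms and applies it to clique minors.

\section{Definitions and preliminary results}
\label{sec:preliminary}

All graphs are finite, simple and undirected. The input consists of two graphs $G$ and $H$ on the same set $V$ of $n$ vertices, and the edges of $H$ are the terminal pairs. A set $M\subseteq E(G)$ is a \emph{multicut} if no component of $G-M$ contains both ends of an edge of $H$. We write $X+u$ for $X\cup\{u\}$ and $X-u$ for $X\setminus\{u\}$. The words \emph{connected} and \emph{component} always refer to subgraphs of $G$.

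Two disjoint sets of vertices \emph{touch} if an edge of $G$ joins them, and they \emph{conflict} if an edge of $H$ joins them. We use the same words for single vertices. A \emph{block} is a non-empty connected set that contains no edge of $H$. A collection of pairwise disjoint blocks is \emph{consistent} if any two of them that touch also conflict. A \emph{solution} is a consistent partition of $V$.

\begin{lemma}\label{lem:partition}
The map that sends $M$ to the set of components of $G-M$ is a bijection between minimal multicuts and solutions.
\end{lemma}

\begin{proof}
Let $M$ be a minimal multicut. The components of $G-M$ are blocks. Each edge of $M$ joins two distinct components that conflict, for otherwise it could be put back. Hence the components form a solution, and $M$ is the set of edges between distinct parts.

Conversely, let $S$ be a solution and let $M$ be the set of edges between its parts. The components of $G-M$ are the parts of $S$, and putting back any edge of $M$ unites two parts that conflict. So $M$ is a minimal multicut.
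\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cP$ and $\cQ$ be partitions of the same set into blocks. If $\cP$ is consistent and each member of $\cP$ is contained in a member of $\cQ$, then $\cP=\cQ$.
\end{lemma}

\begin{proof}
Each member of $\cQ$ is a union of members of $\cP$. It is connected, so if it contained several of them, two would touch. These two would conflict, which is impossible inside a block.
\end{proof}

Given a partition $\cP$ of $V$ into blocks, $\complete(\cP)$ repeatedly merges two parts that touch and do not conflict, chosen by a fixed rule, until there are none. The result is a solution, and each member of $\cP$ lies in one of its parts. We denote by $S_0$ the solution obtained from the partition into singletons.

Until the end of Section~\ref{sec:delay}, $G$ is $s$-dense. A block is \emph{large} if it has at least $s$ vertices, and \emph{small} otherwise. Density is used only through the following observation.

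\begin{lemma}\label{lem:dense}
Let $X$ be a large block. Every vertex outside $X$ touches $X$. Consequently, every superset of $X$ that contains no edge of $H$ is a large block.
\end{lemma}

\begin{proof}
The set $X$ contains a connected set of exactly $s$ vertices, and that set is dominating.
\end{proof}

\section{Enumeration of minimal multicuts: local moves and joins}
\label{sec:reach}

We introduce local moves in Section~\ref{sec:moves} and joins in Section~\ref{sec:joins}. In Section~\ref{sec:all} we prove that no solution is missed.

\subsection{Local moves}
\label{sec:moves}

Let $S$ be a solution and $Z$ a block. Consider the partition formed by $Z$ and by the components of the sets $X\setminus Z$, for $X\in S$. We denote by $\move(S,Z)$ the result of $\complete$ on this partition. The block $Z$ lies in a part of $\move(S,Z)$. So does every block that is disjoint from $Z$ and lies in a part of $S$.

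For a part $X$ of $S$ and a vertex $u\notin X$, let $Z(X,u)$ be the component of $(X\setminus N_H(u))+u$ that contains $u$. This is a block. The set $\neig(S)$ consists of
\begin{itemize}
\item the solutions $\move(S,Z)$, where $Z$ is a block with at most $s+2$ vertices;
\item the solutions $\move(S,Z(X,u))$, where $X\in S$ and $u\notin X$.
\end{itemize}
It can be computed in time $n^{s+O(1)}$.

\begin{rmq}\label{rmq:local}
Local moves alone are not enough. Let $k\geq 3$, let $G$ be the complete graph on $k(k-1)$ vertices, and let $H$ be a perfect matching. There is a solution with two parts, and there is one with $k$ parts, which uses one edge of $H$ for each pair of parts. No solution has more than $k$ parts, and in a solution with $k$ parts every part has $k-1$ vertices.

Now suppose that a solution $T$ with $k$ parts is obtained from a solution $S$ with fewer parts by detaching a set $W$ of vertices and regrouping. By this we mean that $X\setminus W$ lies in a single part of $T$ for every $X\in S$. Then some part of $T$ is contained in $W$, so $|W|\geq k-1$. With $s=1$, our moves detach at most three vertices on this instance.
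\end{rmq}

\subsection{Joins}
\label{sec:joins}

An \emph{entry} is a tuple $(X,Y,U,\cR)$ such that $X$, $Y$, $U$ and the members of $\cR$ form a partition of $V$, and $\{X,Y\}\cup\cR$ is a consistent collection of blocks. Nothing is required of the non-empty set $U$, which should be thought of as a region still to be cut in two.

For a solution $S$ and a vertex $v$, let $S-v$ be the partition of $V-v$ formed by the components of the sets $X-v$, for $X\in S$. We say that $S$ \emph{provides} the entry $(X,Y,U,\cR)$ if there is a vertex $v\in U$ such that
\[
S-v=\{X,\;Y,\;U-v\}\cup\cR .
\]
The set of entries provided by $S$ is denoted by $\entries(S)$. It has at most $n^4$ elements and can be computed in polynomial time.

\begin{definition}\label{def:join}
Two entries of the form $(A,B,C\cup D,\cR)$ and $(C,D,A\cup B,\cR)$ are \emph{joinable} if each of $A,B$ conflicts with each of $C,D$. Their \emph{join} is the partition $\{A,B,C,D\}\cup\cR$.
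\end{definition}

\begin{lemma}\label{lem:join}
The join of two joinable entries is a solution.
\end{lemma}

\begin{proof}
Its members are blocks and they partition $V$. Two members either both belong to $\{A,B\}\cup\cR$, or both belong to $\{C,D\}\cup\cR$, or conflict by Definition~\ref{def:join}.
\end{proof}

Let $\cK$ be the smallest set of solutions with the following three properties:
\begin{itemize}
\item $S_0\in\cK$;
\item $\neig(S)\subseteq\cK$ for every $S\in\cK$;
\item $\cK$ contains the join of any two joinable entries provided by members of $\cK$.
\end{itemize}

\subsection{Every solution is reached}
\label{sec:all}

A solution $S$ \emph{covers} a collection of pairwise disjoint blocks if each of these blocks lies in a part of $S$. The collection is \emph{covered} if some solution of $\cK$ covers it. The empty collection is covered, and an uncovered collection remains uncovered when its members are enlarged.

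The next two lemmas describe what local moves achieve. They follow the principle of Proximity Search~\cite{CU19}: a move preserves the portion of the target that is already in place and adds to it.

\begin{lemma}\label{lem:small}
Let $\cU$ be a covered collection, and let $Z$ be a block with at most $s+2$ vertices that is disjoint from the members of $\cU$. Then $\cU\cup\{Z\}$ is covered.
\end{lemma}

\begin{proof}
If $S\in\cK$ covers $\cU$, then $\move(S,Z)\in\cK$ covers $\cU\cup\{Z\}$.
\end{proof}

A \emph{family} is a collection of large blocks that are pairwise disjoint and pairwise conflicting.

\begin{lemma}\label{lem:grow}
Let $\cU$ be a covered family, let $U\in\cU$, and let $U'\supseteq U$ be a block disjoint from the other members of $\cU$. Then the family obtained by replacing $U$ with $U'$ is covered.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense} we can add the vertices of $U'\setminus U$ one at a time, so assume that $U'=U+u$. Let $S\in\cK$ cover $\cU$, and let $X$ be the part of $S$ that contains $U$. If $u\in X$ we are done.

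Otherwise let $Z:=Z(X,u)$. The set $U+u$ is connected and contained in $(X\setminus N_H(u))+u$, so $U+u\subseteq Z$. The other members of $\cU$ conflict with $U$, so they lie in parts other than $X$. As they do not contain $u$, they are disjoint from $Z$. Hence $\move(S,Z)\in\cK$ covers the new family.
\end{proof}

A \emph{seed} of a member $U$ of a family is a large block $Z\subseteq U$ that has at most $s+2$ vertices and conflicts with every other member.

\begin{lemma}\label{lem:seed}
Let $\cU$ be a family and let $U\in\cU$ have a seed. If $\cU\setminus\{U\}$ is covered, then so is $\cU$.
\end{lemma}

\begin{proof}
Add the seed by Lemma~\ref{lem:small}. The result is a covered family, in which Lemma~\ref{lem:grow} enlarges the seed to $U$.
\end{proof}

We come to the key step, which is the only place where joins are needed.

\begin{proposition}\label{prop:family}
Every family is covered.
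\end{proposition}

\begin{proof}
Suppose not, and let $m\geq 1$ be the least number of members of an uncovered family. By Lemma~\ref{lem:seed},
\begin{equation}\label{eq:noseed}
\text{no member of an uncovered family with $m$ members has a seed.}
\end{equation}
Among the uncovered families with $m$ members, let $\cU$ be one with the fewest vertices.

\medskip
\noindent\emph{Step 1: two disjoint pairs of members.}
Let $X\in\cU$ and fix a connected set $Q\subseteq X$ of $s$ vertices. We have $|X|\geq s+3$, for otherwise $X$ would be its own seed.

Let $u\in X\setminus Q$. By Lemma~\ref{lem:dense}, $X-u$ is a large block. Suppose that it conflicts with all the other members. Replacing $X$ with $X-u$ then gives a family with fewer vertices, which is covered, and $\cU$ is covered by Lemma~\ref{lem:grow}. This is a contradiction. So some member $p(u)\neq X$ does not conflict with $X-u$. We call it a \emph{partner} of $X$.

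Since $p(u)$ conflicts with $X$, the vertex $u$ is the only vertex of $X$ in conflict with $p(u)$. Distinct vertices of $X\setminus Q$ therefore give distinct partners, and every member has at least three partners.

Choose a member $B$ and a partner $A$ of $B$. As $B$ has other partners, there is a member $D\notin\{A,B\}$. As $D$ has three partners, it has one, say $C$, outside $\{A,B\}$. We obtain four distinct members and two vertices $v\in B$ and $w\in D$ such that
\begin{equation}\label{eq:critical}
A \text{ does not conflict with } B-v, \qquad C \text{ does not conflict with } D-w .
\end{equation}

\medskip
\noindent\emph{Step 2: enlarging the family.}
Call a vertex \emph{free} if it belongs to no member. As long as possible, add a free vertex to a member other than $B$ and $D$, in such a way that this member remains a block and \eqref{eq:critical} remains true. Let $\cW$ be the resulting family, in which we keep the names $A,B,C,D$. It has $m$ members and is uncovered. Let $F$ be its set of free vertices.

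\begin{claim}
Every vertex of $F$ conflicts with every member of $\cW$.
\end{claim}

\begin{proofclaim}
Let $x\in F$. By Lemma~\ref{lem:dense}, connectivity never prevents the addition of $x$ to a member. Since the process has stopped, $x$ conflicts with each member outside $\{A,B,C,D\}$, with $A\cup(B-v)$, and with $C\cup(D-w)$.

Suppose that $x$ does not conflict with some $Y\in\{A,B,C,D\}$. By symmetry we may assume that $Y\in\{A,B\}$. Then $x$ conflicts with the other one of $A$ and $B$. It also conflicts with at least one of $C$ and $D$. Since $Y$ conflicts with both, there is a vertex $y\in Y$ such that $\{x,y\}$ conflicts with both $C$ and $D$.

Replacing $Y$ with the large block $Y+x$ gives an uncovered family with $m$ members. Let $Q\subseteq Y$ be a connected set of $s$ vertices. By Lemma~\ref{lem:dense}, $Q\cup\{x,y\}$ is a large block. It conflicts with all the other members, so it is a seed of $Y+x$. This contradicts~\eqref{eq:noseed}.
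\end{proofclaim}

Partition $F$ into blocks $F_1,\dots,F_t$, where $F_i$ is an inclusion-wise maximal block contained in $F\setminus(F_1\cup\dots\cup F_{i-1})$. By maximality, for $i<j$, every vertex of $F_j$ that touches $F_i$ conflicts with $F_i$. Together with the Claim, this shows that
\[
T:=\cW\cup\{F_1,\dots,F_t\}
\]
is a solution. It covers $\cW$, so $T\notin\cK$. We will now obtain $T$ as a join. Let $\cR:=T\setminus\{A,B,C,D\}$.

\medskip
\noindent\emph{Step 3: finding the two entries.}
By \eqref{eq:critical} and Lemma~\ref{lem:dense}, $A':=A\cup(B-v)$ is a large block. Consider
\[
T_1:=\{A',C,D\}\cup\cR ,
\]
a partition of $V-v$ into blocks. It is consistent, because $T$ is consistent and $A$ conflicts with all the other parts of $T$. We show that $T_1$ is covered.

First, $(\cW\setminus\{A,B\})\cup\{A'\}$ is a family with $m-1$ members, so it is covered. Next, add to it the large blocks among $F_1,\dots,F_t$, in increasing order of index. When $F_j$ is added, each of its vertices conflicts with every member already present. For the first $m-1$ members this follows from the Claim. For a large $F_i$ with $i<j$, it holds because the vertex touches $F_i$ by Lemma~\ref{lem:dense}. We therefore still have a family, and any connected set of $s$ vertices of $F_j$ is a seed. By Lemma~\ref{lem:seed} the family remains covered. Finally, add the small blocks $F_j$ by Lemma~\ref{lem:small}.

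Let $S_1\in\cK$ cover $T_1$. Each member of $T_1$ is connected, avoids $v$ and lies in a part of $S_1$, so it lies in a member of $S_1-v$. Lemma~\ref{lem:rigid} gives $S_1-v=T_1$. Since $A'=(A\cup B)-v$ and $\{C,D\}\cup\cR$ is consistent, $S_1$ provides the entry $(C,D,A\cup B,\cR)$.

Exchanging the roles of $(A,B,v)$ and $(C,D,w)$, we find $S_2\in\cK$ that provides $(A,B,C\cup D,\cR)$. The sets $A,B,C,D$ pairwise conflict, so these two entries are joinable. Their join is $T$. Hence $T\in\cK$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:all}
Every solution belongs to $\cK$.
\end{theorem}

\begin{proof}
Let $T$ be a solution. Its large parts pairwise touch by Lemma~\ref{lem:dense}, so they form a family. This family is covered by Proposition~\ref{prop:family}. Adding the small parts by Lemma~\ref{lem:small}, we get a solution $S\in\cK$ that covers $T$. By Lemma~\ref{lem:rigid}, $S=T$.
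\end{proof}

\section{Polynomial delay}
\label{sec:delay}

It remains to compute $\cK$. Testing all pairs of entries would take time quadratic in the number of solutions. Grouping the entries by the two regions and by $\cR$ is not enough either, since a group may contain many pairs that are not joinable. However, joinability is certified by four vertices. We include them in the index, so that the joinable pairs become a union of Cartesian products.

A \emph{key} is a tuple $(U_1,U_2,\cR,a,a',b,b')$ with $a,a',b,b'\in U_1$. Each key has a \emph{left list} and a \emph{right list}. Every entry is filed on both sides, as follows.
\begin{itemize}
\item The entry $(A,B,U,\cR)$ goes to the left list of $(A\cup B,\,U,\,\cR,\,a,a',b,b')$, for all $a,a'\in A$ and all $b,b'\in B$.
\item The entry $(C,D,U,\cR)$ goes to the right list of $(U,\,C\cup D,\,\cR,\,a,a',b,b')$, for all $a,a',b,b'\in U$ such that $a$ and $b$ conflict with $C$, and $a'$ and $b'$ conflict with $D$.
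\end{itemize}
An entry is thus filed in at most $2n^4$ lists. A \emph{match} is a triple $(\kappa,e,e')$ where $\kappa$ is a key, $e$ is filed in its left list and $e'$ is filed in its right list.

\begin{lemma}\label{lem:match}
Two entries $e$ and $e'$ are joinable if and only if $(\kappa,e,e')$ is a match for some key $\kappa$. Moreover, each solution is the join of the two entries of at most $n^8$ matches.
\end{lemma}

\begin{proof}
In a match, the entries have the form $e=(A,B,C\cup D,\cR)$ and $e'=(C,D,A\cup B,\cR)$. The vertices $a,a'\in A$ show that $A$ conflicts with $C$ and with $D$, and the vertices $b,b'\in B$ show the same for $B$. So the entries are joinable. Conversely, if they are joinable, then four such vertices exist, and they define a suitable key.

A match is determined by the resulting solution, the four parts $A,B,C,D$ of that solution, and the four vertices $a,a',b,b'$. This leaves at most $n^8$ choices for each solution.
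\end{proof}

Algorithm~\ref{alg:enum} keeps the solutions found, the entries filed and the non-empty lists in balanced search trees. These trees hold at most $n^{O(n)}$ objects, each of polynomial size, so a search or an insertion takes polynomial time.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\SetKwProg{Fn}{Function}{:}{}
\Input{Two graphs $G$ and $H$ on the vertex set $V$}
\Output{The set $\cK$}
\BlankLine
$\add(S_0)$\;
\While{the queue is not empty}{
  remove a solution $S$ from the queue\;
  \lForEach{$S'\in\neig(S)$}{$\add(S')$}
  \ForEach{$e\in\entries(S)$ that has not been filed yet}{
    \ForEach{list $L$ in which $e$ must be filed}{
      append $e$ to $L$\;
      \ForEach{entry $e'$ in the other list of the same key}{
        $\add(\text{the join of $e$ and $e'$})$\;
      }
    }
  }
}
\BlankLine
\Fn{$\add(S)$}{
  \lIf{$S$ has not been found yet}{record $S$ as found and put it in the queue}
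}
\caption{Enumeration by local moves and joins}
\label{alg:enum}
\end{algorithm}

\begin{proposition}\label{prop:delay}
The set $\cK$ can be enumerated without repetition with delay $n^{s+O(1)}$.
\end{proposition}

\begin{proof}
Consider Algorithm~\ref{alg:enum}. Each match between two filed entries is examined exactly once, when the later of the two is appended to its list. By Lemma~\ref{lem:match}, the algorithm therefore computes exactly the joins of the joinable pairs of filed entries. It stops with $\cK$ as its set of found solutions.

Consider a moment at which exactly $k$ solutions have been found. At most $k$ solutions have left the queue. Apart from the innermost loop, each of them has cost $n^{s+O(1)}$ steps. Each completed iteration of the innermost loop takes polynomial time and examines a new match, whose join is one of the $k$ solutions. By Lemma~\ref{lem:match} there have been at most $n^8k$ such iterations, and at most one more is in progress. Hence there is an explicit bound $p=n^{s+O(1)}$ such that fewer than $p\,(k+1)$ steps have elapsed.

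It follows that after $p\,i$ steps the algorithm has either stopped or found at least $i$ solutions. We conclude by the usual buffering argument (see for instance~\cite{CS19}). We keep the solutions in the order in which they are found, and output the $i$th one after $p\,i$ steps. When the algorithm stops, we output the remaining ones.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:partition}, Theorem~\ref{thm:all} and Proposition~\ref{prop:delay}.

\begin{proof}[Proof of Corollary~\ref{cor:cluster}]
Let $J$ be the input graph. For cluster deletions, let $G$ be the complete graph on $V(J)$. For bicluster deletions, fix a bipartition of $J$ and let $G$ be the complete bipartite graph with the same two sides. In both cases $G$ is $2$-dense, and we take $E(H):=E(G)\setminus E(J)$.

The blocks are the cliques of $J$ in the first case. In the second case they are the single vertices and the vertex sets of the complete bipartite subgraphs of $J$ that have at least one edge. Thus the spanning cluster subgraphs, respectively bicluster subgraphs, of $J$ correspond to the partitions of $V$ into blocks, and inclusion of subgraphs corresponds to refinement of partitions. By Lemma~\ref{lem:rigid} and the definition of $\complete$, the partitions that refine no other one are exactly the solutions.

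Finally, when $G$ is complete, the solutions are by definition the complete colourings of $H$, viewed as partitions into colour classes.
\end{proof}

\section{Joining solutions: a general approach}
\label{sec:general}

The analysis of Section~\ref{sec:delay} uses very little about multicuts. We state it for a wider class of partition problems and give a second application, with no restriction on density.

A \emph{pairwise partition problem} on a set $V$ consists of
\begin{itemize}
\item a property $\Pi$ of subsets of $V$;
\item a symmetric property $\Gamma$ of pairs of disjoint subsets of $V$;
\item a graph $H$ on $V$ such that $\Gamma(X,Y)$ holds whenever an edge of $H$ joins $X$ and $Y$.
\end{itemize}
Blocks are now the non-empty sets that satisfy $\Pi$. A collection of pairwise disjoint blocks is consistent if all its pairs satisfy $\Gamma$. Conflicts, solutions, entries and joins are defined from these notions as before. For multicuts, $\Gamma(X,Y)$ says that $X$ and $Y$ conflict or do not touch.

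\begin{theorem}\label{thm:general}
Consider a pairwise partition problem. Let $\neig$ and $\entries$ be polynomial time computable functions that map a solution to a set of solutions and to a set of entries, respectively. Suppose that some procedure lists a set of \emph{initial} solutions with polynomial delay, repeating each of them at most polynomially many times.

Let $\cK$ be the smallest set that contains the initial solutions, is closed under $\neig$, and contains the join of any two joinable entries of $\bigcup_{S\in\cK}\entries(S)$. Then $\cK$ can be enumerated without repetition with polynomial delay.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:join} remains true, because two sets that conflict satisfy $\Gamma$. Lemma~\ref{lem:match} depends only on Definition~\ref{def:join}.

Run Algorithm~\ref{alg:enum} without the call $\add(S_0)$. Whenever the queue is empty, request the next initial solution and pass it to $\add$. Stop when the queue is empty and there is no further initial solution. While $k$ solutions have been found, the number of requests is at most $k+1$ times a polynomial, and each request takes polynomial time. The rest of the proof of Proposition~\ref{prop:delay} is unchanged.
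\end{proof}

A \emph{spanning clique minor} of a connected graph $G$ is a partition of its vertices into connected sets that pairwise touch. The largest number of parts of such a partition is the Hadwiger number of $G$, which is NP-hard to compute~\cite{Epp09}.

We use the following result of Tsukiyama \emph{et al.}~\cite{TSOA80}. Given a connected graph and two distinct vertices $a$ and $b$, the minimal $a$--$b$ edge cuts can be listed with polynomial delay. These cuts correspond to the partitions of the vertices into two connected sets, one containing $a$ and the other containing $b$.

\begin{theorem}\label{thm:minors}
The spanning clique minors of a connected graph can be enumerated with polynomial delay.
\end{theorem}

\begin{proof}
Let $\Pi$ be connectivity, let $\Gamma(X,Y)$ say that $X$ and $Y$ touch, and take $H:=G$. The solutions are the spanning clique minors. Let $\neig(S):=\emptyset$, and let $\entries(S)$ consist of all the tuples $(X,Y,U,\cR)$ such that $X,Y,U$ are distinct parts of $S$ and $\cR$ is the set of its other parts.

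The initial solutions are those with at most three parts. We first output $\{V\}$. We then list the solutions with two parts by running the algorithm of~\cite{TSOA80} for every pair of vertices. Each time such a solution is produced, we go through both ways of naming its parts $X$ and $Y$, and through all pairs of distinct vertices $a,b\in Y$ that touch $X$. For each choice, we list the partitions of $Y$ into connected sets $A\ni a$ and $B\ni b$, and we output $\{X,A,B\}$.

This is a solution, since $A$ and $B$ touch $X$ through $a$ and $b$, and they touch each other because $Y$ is connected. Conversely, every solution $\{X,A,B\}$ arises in this way from the solution $\{X,A\cup B\}$. The procedure has polynomial delay, and it produces each solution $O(n^4)$ times.

We show by induction on the number of parts that every solution $T$ belongs to $\cK$. We may assume that $T$ has at least four parts, and write $T=\{A,B,C,D\}\cup\cR$. Both $\{A\cup B,C,D\}\cup\cR$ and $\{A,B,C\cup D\}\cup\cR$ are solutions with fewer parts, so they belong to $\cK$. They give the entries $(C,D,A\cup B,\cR)$ and $(A,B,C\cup D,\cR)$. These entries are joinable, and their join is $T$. Theorem~\ref{thm:general} concludes the proof.
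\end{proof}

Two questions remain open. The first is whether Theorem~\ref{thm:main} holds for all graphs $G$. In a sparse graph, two parts of a solution may neither touch nor conflict, and the absence of edges between them is not certified by a bounded number of vertices. The second is whether minimal cluster deletions can be listed with polynomial delay in polynomial space, as our joins depend on stored solutions.

\end{document}
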